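\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\mc}[1]{\langle#1\rangle^{\rm mc}_{U,\Delta}}
\newcommand{\nm}[1]{\Vert#1\Vert}
\newcommand{\hH}{\hat H}\newcommand{\hA}{\hat A}\newcommand{\hC}{\hat C}
\newcommand{\hX}{\hat X}\newcommand{\hY}{\hat Y}\newcommand{\hG}{\hat G}
\newcommand{\hJ}{\hat J}\newcommand{\ha}{\hat a}\newcommand{\hb}{\hat b}
\newcommand{\hh}{\hat h}\newcommand{\hu}{\hat u}\newcommand{\hv}{\hat v}
\newcommand{\hw}{\hat w}\newcommand{\hr}{\hat\rho}
\newcommand{\bbZ}{\mathbb Z}\newcommand{\bbR}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\qedm}{\rule{1.5mm}{3mm}}
\newcommand{\stm}[1]{\par\bigskip\noindent{\em #1}\/:}

\begin{document}

\noindent
{\bf\Large Optimal local equivalence of the canonical and the microcanonical ensembles for quantum spin systems}

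\begin{quotation}
We compare the canonical and the microcanonical states of a translation invariant, finite-range quantum spin system with $N$ sites on a block with $n$ sites.
Assuming only exponential decay of canonical correlations, we prove that their trace distance is $O(\sqrt{n/N})$.
Equivalence thus holds in the full range $n=o(N)$.
This improves the theorem of Tasaki, and removes all logarithmic factors from the later bounds of Kuwahara and Saito.
Unless the time evolution of the model is periodic, the energy shell may have any constant width and needs no fine-tuning.
For such models we identify the leading correction and show that the remainder is $o(\sqrt{n/N})$; an example shows that no better rate holds in general.
We also prove a bound, in terms of the specific heat and one susceptibility, that is valid at every temperature without any assumption.
The main new ingredient is an estimate of the characteristic function of the energy, which we derive from the KMS condition by integration by parts.
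\end{quotation}

\tableofcontents
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}
An observer who has access only to a small part of a macroscopic system should not be able to tell whether the whole system is in the canonical or in the microcanonical state.
For quantum spin systems with a unique equilibrium state, this was established in the infinite volume limit in \cite{Lima,MAMW}.
In a finite system with $N$ sites three quantitative questions arise.
How large may the number $n$ of observed sites be?
How large is the error?
And which energy shells may be used to define the microcanonical state?

Brand\~ao and Cramer \cite{BC} gave the first general answers under the assumption of a finite correlation length.
They treated blocks with up to about $N^{1/(d+1)}$ sites, and shells whose width is at least of order $(\log N)^{2d}$.
This width comes from the quantum Berry--Esseen theorem, whose recent version \cite{BE} carries the same logarithmic factor.
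Tasaki \cite{T} proved the error bound $C(n/N^{(1/2)-\ep})^{1/2}$ for shells of constant width.
He needed a second assumption, on the free energy, and had to fine-tune the position of the shell.
He expected the tuning to be unnecessary for generic models, and asked what can be said outside the high temperature region.

The best error bounds that we know of are due to Kuwahara and Saito.
For a tuned shell of constant width and under exponential clustering, they obtained \cite{KS1} an error of order
\begin{equation}
N^{-1/2}\max\bigl\{(\log N)^{(d+1)/2},\,(n\log N)^{1/2}\bigr\}.
\label{KS}
\end{equation}
For few-body observables at high temperatures they obtained $(N^{-1}\log N)^{1/2}$ \cite{KS2}.
See \cite{DR,DP} for related results based on optimal transport.
In these arguments one bounds the microcanonical state by a large multiple of the canonical state, and compensates for the multiple by a concentration inequality.
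The multiple cannot be smaller than of order $\sqrt N$, and this causes the logarithms.

We shall show that, for operators supported in one half of the lattice, the multiple can be replaced by a constant.
This and a related local limit theorem lead to the following results.
\begin{itemize}
\item
Under the clustering assumption of \cite{T} alone, the error is $O(\sqrt{n/N})$.
No tuning is needed once the width exceeds a number $\omega$ determined by the dynamics.
This threshold is sharp, and $\omega=0$ unless the time evolution is exactly periodic (Theorem~1).
\item
If $\omega=0$, the error is an explicit linear term plus $o(\sqrt{n/N})$.
In the setting of \cite{T} the whole error is $o(\sqrt{n/N})$ (Theorem~2).
\item
At every temperature, and with no assumption on correlations, the error is controlled by the specific heat and the susceptibility of the observable (Theorem~3).
\end{itemize}

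The route from a central limit theorem to a local limit theorem, and from there to the equivalence of ensembles, is that of Dobrushin and Tirozzi \cite{DT} for classical systems.
The distinction between periodic and aperiodic models corresponds to that between lattice and non-lattice distributions in the theorems of Esseen \cite{Esseen} and Stone \cite{Stone}.
In the classical theory one bounds the characteristic function by conditioning on a part of the spins, which cannot be done for a noncommuting Hamiltonian.
We use an integration by parts formula instead.
The general idea of deducing the smoothness of a distribution from such a formula is familiar from the Malliavin calculus; see also \cite{RR} for a discrete counterpart.
The reduction of the problem to the second moment of a spatial average is taken from \cite{T}.

Section~\ref{s:set} fixes the setting and defines $\omega$.
The theorems are stated in section~\ref{s:main} and proved in section~\ref{s:proof}.
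In section~\ref{s:rel} we discuss optimality, and give applications to critical and ordered states.
Two estimates of a standard type are proved in the Appendix.

\section{The ensembles and the period of the time evolution}
\label{s:set}

\paragraph{Model}
Let $\Lambda=(-L/2,L/2]^d\cap\bbZ^d$ with periodic boundary conditions, and let $N=L^d$.
We write $x=(x^{(1)},\ldots,x^{(d)})$ for a site and $o$ for the origin.
Distances are measured in the maximum norm on the torus.
Each site carries a spin $S$.
For an operator $\hY$ we denote by $\nm{\hY}$ its norm, by $\supp\hY$ its support, and by $\hY_x$ its translate by $x$.
The Hamiltonian is
\begin{equation}
\hH=\sum_{x\in\Lambda}\hh_x,
\end{equation}
where the self-adjoint operator $\hh_o$ does not depend on $L$ and is supported within distance $R$ of $o$.
Let $|j\rangle$ be orthonormal eigenstates of $\hH$, with eigenvalues $E_j$.

\paragraph{Ensembles}
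We fix $\beta\in(0,\infty)$, and write $Z_N=\Tr[e^{-\beta\hH}]$ and $\hr=e^{-\beta\hH}/Z_N$.
The canonical average is $\av{\hY}=\Tr[\hr\hY]$, and $\av{\hX;\hY}=\av{\hX\hY}-\av{\hX}\av{\hY}$ is the truncated correlation.
We set
\begin{equation}
\bar E_N=\av{\hH},\qquad \Sigma_N=\av{\hH;\hH}^{1/2}.
\end{equation}

For $U\in\bbR$ and $\Delta\in(0,\infty]$, let $D_N(U,\Delta)$ be the number of $j$ with $U-\Delta<E_j\le U$.
The microcanonical average is
\begin{equation}
\mc{\hY}=\frac{1}{D_N(U,\Delta)}\sum_{j:\,U-\Delta<E_j\le U}\langle j|\hY|j\rangle.
\end{equation}
We fix a minimum width $\delta>0$, and allow any $\Delta\in[\delta,\infty]$, which may depend on $N$.
Following \cite{T}, the {\em tuned energy}\/ $U_N(\beta)$ is any maximizer of $D_N(U,\delta)\,e^{-\beta U}$.

\paragraph{Time evolution}
For complex $z$ we write $\hY(z)=e^{iz\hH}\hY e^{-iz\hH}$.
The Lieb--Robinson bound \cite{LR,NOS} provides $K$ and $v$, independent of $L$, such that
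\begin{equation}
\nm{[\hb(t),\hY]}\le K\,|\supp\hb|\,\nm{\hb}\,\nm{\hY}\,e^{v|t|-\dist(\supp\hb,\,\supp\hY)}
\label{LR}
\end{equation}
for all operators $\hb$, $\hY$ and all real $t$.

Let $\mathfrak A$ be the norm completion of the algebra of local (i.e., finitely supported) operators on $\bbZ^d$.
We need two textbook facts (sections 2.6 and 6.2 of \cite{BR}).
First, $\mathfrak A$ is simple: its only closed two-sided ideals are $\{0\}$ and $\mathfrak A$.
Second, the infinite volume time evolution $\tau_t$ is a strongly continuous group of automorphisms of $\mathfrak A$.
For local $\hb$ it satisfies $\frac{d}{dt}\tau_t(\hb)=i\tau_t(\hb')$, where $\hb'=\sum_{x\in\bbZ^d}[\hh_x,\hb]$ is again local.
For a fixed local $\hb$ and large $L$ one has $\hb'=[\hH,\hb]$, and
\begin{equation}
\nm{\hb(t)-\tau_t(\hb)}\le K_{\hb}\,e^{v|t|-L/4}.
\label{conv}
\end{equation}
See Appendix~\ref{a:conv}.

\paragraph{Periodic and aperiodic models}
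We exclude throughout the trivial case where $\hb'=0$ for all local $\hb$.
In that case $\hH$ is a multiple of the identity and the two ensembles coincide.
The set $\{t\,|\,\tau_t=\mathrm{id}\}$ is then a proper closed subgroup of $\bbR$.
If it equals $t_*\bbZ$ with $t_*>0$, we call the model {\em periodic}.
If it equals $\{0\}$, we call the model {\em aperiodic}\/ and set $t_*=\infty$.
In both cases we define
\begin{equation}
\omega=2\pi/t_*\in[0,\infty).
\end{equation}
Periodicity is a very strong restriction on the spectrum.

\stm{Proposition 1}
In a periodic model there is a constant $K$ such that, for large $L$, every difference $E_j-E_k$ lies within $KNe^{-L/4}$ of $\omega\bbZ$.

\stm{Proof}
Let $\hat V=e^{it_*\hH}$.
By \eqref{conv} and translation invariance, $\nm{[\hat V,\hu]}\le Ke^{-L/4}$ for every single-site unitary $\hu$.
Hence $\nm{\hu\hat V\hu^\dagger-\hat V}\le KNe^{-L/4}$ for every tensor product $\hu$ of single-site unitaries.
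The average of $\hu\hat V\hu^\dagger$ over the product of the Haar measures is a scalar.
All the numbers $e^{it_*E_j}$ are therefore within $KNe^{-L/4}$ of this scalar.~\qedm

\bigskip
The classical Ising model is periodic.
The Heisenberg model, and more generally the XXZ model with transverse coupling $J\ne0$, is aperiodic for every $d$ and $S$.
Indeed its one-magnon energies $(\text{const.})+2JS\sum_{i=1}^d\cos k^{(i)}$ have differences that become dense in an interval, which Proposition~1 forbids in a periodic model.

\section{Main results and the assumption}
\label{s:main}

\paragraph{Conventions}
Let $B\subset\Lambda$ be a cube with side length $\ell\le L/4$ and $n=\ell^d$ sites.
The observable $\hA$ is any self-adjoint operator supported in $B$.
We fix an arbitrary $r>0$.
The letter $K$ stands for positive constants, which may change from line to line.
They may depend on the model and on $\beta$, $\delta$, $r$, but not on $N$, $n$, $U$, $\Delta$, or $\hA$.
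``For large $N$'' means that $N$ exceeds such a constant.

\paragraph{Main results}
The first two theorems use the clustering Assumption stated at the end of this section.

\stm{Theorem 1}
Suppose that the Assumption holds, and that one of the following is satisfied:
\begin{itemize}
\item[(a)] $U=U_N(\beta)$;
\item[(b)] $\delta>\omega$ and $|U-\bar E_N|\le r\sqrt N$.
\end{itemize}
Then, for large $N$ and any $\Delta\ge\delta$, the energy shell is not empty and
\begin{equation}
\bigl|\mc{\hA}-\av{\hA}\bigr|\le K\sqrt{\frac nN}\,\nm{\hA}.
\label{T1}
\end{equation}

\bigskip
Case (a) is the setting of \cite{T}, and \eqref{T1} should be compared with \eqref{KS}.
Since the bound is uniform in $\hA$, it controls the trace distance between the reduced states on $B$.
The threshold $\omega$ in (b) cannot be lowered.
If $\Delta=\delta<\omega$, Proposition~1 shows that there are empty shells within a bounded distance of $\bar E_N$.

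For aperiodic models every $\delta>0$ is allowed in (b), and more is true.

\stm{Theorem 2}
Suppose that the Assumption holds and the model is aperiodic.
For any $\ep>0$ there is $x_0>0$ such that, whenever $n/N\le x_0$, $\Delta\ge\delta$, and $|U-\bar E_N|\le r\sqrt N$, we have
\begin{equation}
\biggl|\mc{\hA}-\av{\hA}-\frac{\av{\hA;\hH}}{\av{\hH;\hH}}\,(U-\bar E_N)\biggr|\le\ep\sqrt{\frac nN}\,\nm{\hA}.
\label{T2}
\end{equation}
For the tuned energy, and the same $n$, $N$, $\Delta$, we have
\begin{equation}
\bigl|\av{\hA}^{\rm mc}_{U_N(\beta),\Delta}-\av{\hA}\bigr|\le\ep\sqrt{\frac nN}\,\nm{\hA}.
\label{T2b}
\end{equation}

\bigskip
In particular the error for a fixed observable is $o(N^{-1/2})$, both at $U=\bar E_N$ and at $U=U_N(\beta)$.

For the last theorem we define
\begin{equation}
c_N=\frac{\Sigma_N^2}{N},\qquad \chi_N(\hA)=\sum_{z\in\Lambda}\bigl|\av{\hA;\hA_z}\bigr|.
\end{equation}
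Thus $\beta^2c_N$ is the specific heat per site, and $\chi_N(\hA)$ is a susceptibility.

\stm{Theorem 3}
For any model and any $\beta\in(0,\infty)$, we have
\begin{equation}
\bigl|\av{\hA}^{\rm mc}_{U_N(\beta),\Delta}-\av{\hA}\bigr|
\le K\,c_N^{1/4}\biggl\{\sqrt{\frac{\chi_N(\hA)}{N}}+e^{-L/18}\nm{\hA}\biggr\}
\label{T3}
\end{equation}
for large $N$ and any $\Delta\ge\delta$.

\paragraph{The assumption}
The following is Assumption~I of \cite{T}.
We do not need Assumption~II of that paper.

\stm{Assumption}
There are $C_1,\xi>0$ such that, for all $N$ and all self-adjoint $\hX$, $\hY$,
\begin{equation}
|\av{\hX;\hY}|\le C_1\,|\supp\hX|\,|\supp\hY|\,\nm{\hX}\,\nm{\hY}\,e^{-\dist(\supp\hX,\,\supp\hY)/\xi}.
\label{clus}
\end{equation}

\bigskip
It concerns only the single inverse temperature $\beta$.
It holds for every model when $\beta$ is small enough \cite{Kliesch,FU}.

\section{Proof}
\label{s:proof}

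\subsection{Lemmas and the proofs of the theorems}
Let $g_\Delta(y)=e^{\beta y}$ for $-\Delta<y\le0$, and $g_\Delta(y)=0$ otherwise.
Then
\begin{equation}
\mc{\hY}=\frac{\av{\hY g_\Delta(\hH-U)}}{W(U,\Delta)},\qquad
W(U,\Delta):=\av{g_\Delta(\hH-U)}=\frac{D_N(U,\Delta)\,e^{-\beta U}}{Z_N}.
\label{W}
\end{equation}
Let $\Lambda_+=\{x\in\Lambda\,|\,x^{(1)}\ge1\}$ be one half of the lattice.
For a non-negative operator $\hC$ we write
\begin{equation}
\mu(\hC)=\av{\hC}+e^{-L/9}\nm{\hC}.
\end{equation}
The first two lemmas hold at every $\beta$, without the Assumption.

\stm{Lemma I}
Let $0<t_0<t_*$.
For large $N$, any $\hC\ge0$ supported in $\Lambda_+$, and $|t|\le t_0$, we have
\begin{equation}
\bigl|\av{\hC e^{it\hH}}\bigr|\le\frac{K\,\mu(\hC)}{1+Nt^2}.
\label{L1}
\end{equation}
Here the constants may also depend on $t_0$.

\stm{Lemma II}
For a function $g$ on $\bbR$, let $\nm{g}_*=\sum_{k\in\bbZ}\sup_{k-1<y\le k}|g(y)|$.
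For large $N$, any $\hC\ge0$ supported in $\Lambda_+$, any $g$, and any $U$, we have
\begin{equation}
\bigl|\av{\hC\,g(\hH-U)}\bigr|\le\frac{K}{\sqrt N}\,\nm{g}_*\,\mu(\hC).
\label{L2}
\end{equation}

\bigskip
We may assume that $\nm{\hA}=1$ and $B=\{1,\ldots,\ell\}^d$.
Let $\Gamma=\{z\in\Lambda\,|\,0\le z^{(1)}\le L/4\}$, so that $|\Gamma|\ge N/4$, and define
\begin{equation}
\hX=\sqrt{\frac Nn}\,\frac1{|\Gamma|}\sum_{z\in\Gamma}\bigl(\hA_z-\av{\hA}\bigr).
\end{equation}
This operator is supported in $\Lambda_+$.
Both ensembles are translation invariant, and hence
\begin{equation}
\mc{\hX}=\sqrt{\frac Nn}\bigl(\mc{\hA}-\av{\hA}\bigr),\quad
\av{\hX^2}\le\frac{4\chi_N(\hA)}{n},\quad \nm{\hX}^2\le\frac{4N}{n}.
\label{X}
\end{equation}
We also set $p(\zeta)=(2\pi)^{-1/2}e^{-\zeta^2/2}$, $I_\Delta=\int g_\Delta=(1-e^{-\beta\Delta})/\beta$, and
\begin{equation}
\hG=\frac{\hH-\bar E_N}{\Sigma_N},\qquad \zeta=\frac{U-\bar E_N}{\Sigma_N},\qquad
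\kappa=\av{\hX\hG}=\sqrt{\frac Nn}\,\frac{\av{\hA;\hH}}{\Sigma_N}.
\end{equation}
The third lemma is a local limit theorem.

\stm{Lemma III}
Suppose that the Assumption holds.
Take any sequence of data $(N,B,\hA,U,\Delta)$ with $n/N\to0$, $U\in\bbR$, and $\Delta\ge\delta$.
If $\delta>\omega$, then
\begin{equation}
\Sigma_N\,W(U,\Delta)\ge\tfrac12e^{-\beta\delta}(\delta-\omega)\,p(\zeta)-o(1).
\label{L3a}
\end{equation}
If the model is aperiodic, then
\begin{align}
\Sigma_N\,W(U,\Delta)&=I_\Delta\,p(\zeta)+o(1),\label{L3b}\\
\Sigma_N\,\av{\hX g_\Delta(\hH-U)}&=\kappa\,\zeta\,I_\Delta\,p(\zeta)+o(1).\label{L3c}
\end{align}

\bigskip
We now derive the theorems from the lemmas.

\stm{Proof of Theorem 3}
Since $\nm{g_\Delta}_*\le(1-e^{-\beta})^{-1}$, Lemma~II and \eqref{W} give
\begin{equation}
\mc{\hC}\le\frac{K\,\mu(\hC)}{\sqrt N\,W(U,\Delta)}
\label{comp}
\end{equation}
for any $\hC\ge0$ supported in $\Lambda_+$.
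Taking $\hC=\hX^2$ and using \eqref{X}, we get
\begin{equation}
\bigl(\mc{\hA}-\av{\hA}\bigr)^2\le\frac nN\mc{\hX^2}
\le\frac{K}{\sqrt N\,W(U,\Delta)}\Bigl\{\frac{\chi_N(\hA)}{N}+e^{-L/9}\Bigr\}.
\label{master}
\end{equation}

By Chebyshev's inequality, the energy lies within $2\Sigma_N$ of $\bar E_N$ with canonical probability at least $3/4$.
This range is covered by at most $1+4\Sigma_N/\delta$ shells of width $\delta$.
Since $W(U,\delta)$ is at least $e^{-\beta\delta}$ times the probability of the shell, and is maximal at $U_N(\beta)$, we have
\begin{equation}
W(U_N(\beta),\Delta)\ge W(U_N(\beta),\delta)\ge\frac{1}{K(1+\Sigma_N)}.
\label{Wlow}
\end{equation}
Lemma~II with $\hC=1$ gives $W\le K/\sqrt N$.
Comparing the two bounds, we find for large $N$ that
\begin{equation}
\Sigma_N\ge\sqrt N/K.
\label{Slow}
\end{equation}
Thus the prefactor in \eqref{master} is at most $K\sqrt{c_N}$ when $U=U_N(\beta)$, which proves \eqref{T3}.~\qedm

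\stm{Proof of Theorem 1}
In the sum defining $\chi_N(\hA)$, at most $5^dn$ terms have $|z|\le2\ell$, and each is at most $2$.
For the other terms $\dist(B,B+z)\ge|z|/2$ and $n\le|z|^d$, so \eqref{clus} bounds their sum by $C_1\sum_z|z|^{2d}e^{-|z|/(2\xi)}\le K$.
Hence $\chi_N(\hA)\le Kn$.
In the same way $c_N\le\chi_N(\hh_o)\le K$.
Case (a) now follows from Theorem~3.
We record for later use that
\begin{equation}
\sqrt N/K\le\Sigma_N\le K\sqrt N,\qquad \mu(\hX^2)\le K,\qquad|\kappa|\le\av{\hX^2}^{1/2}\le K.
\label{basic}
\end{equation}
Lemma~III has not been used so far.

In case (b), $|\zeta|\le K$ by \eqref{basic}.
Since \eqref{L3a} holds along every sequence of $U$ and $\Delta$, and does not involve $\hA$, we have $\sqrt N\,W(U,\Delta)\ge1/K$ uniformly for large $N$.
Then \eqref{master} gives \eqref{T1}.~\qedm

\stm{Proof of Theorem 2}
It suffices to consider an arbitrary sequence with $n/N\to0$.
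If $|U-\bar E_N|\le r\sqrt N$, then $\zeta$ and $\kappa$ are bounded, and $I_\Delta\,p(\zeta)$ is bounded away from zero.
Dividing \eqref{L3c} by \eqref{L3b}, we get $\mc{\hX}=\kappa\zeta+o(1)$.
This is \eqref{T2}.

For $U=U_N(\beta)$, the inequality $W(U,\delta)\ge W(\bar E_N,\delta)$ and \eqref{L3b} imply $p(\zeta)\ge p(0)-o(1)$.
Hence $\zeta\to0$ and $\mc{\hX}\to0$, which is \eqref{T2b}.~\qedm

\stm{Remark}
The operator $\sqrt{N/n}\,(N^{-1}\sum_x\hA_x-\av{\hA})$ is the average of all translates of $\hX$.
By convexity and \eqref{master}, the conditions of Theorem~1 thus imply
\begin{equation}
\Bigl\langle\Bigl(\frac1N\sum_{x\in\Lambda}\hA_x-\av{\hA}\Bigr)^2\Bigr\rangle^{\rm mc}_{U,\Delta}\le K\,\frac nN\,\nm{\hA}^2.
\end{equation}
For fixed $\hA$, the variance of $\langle j|N^{-1}\sum_x\hA_x|j\rangle$ over the shell is therefore $O(1/N)$.
This sharpens the weak eigenstate thermalization bound $O((\log N)^{d+1}/N)$ of \cite{KS1}.

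\subsection{Proof of Lemma I}
We first express $it\,e^{it\hH}$ in terms of commutators of $e^{it\hH}$ with operators localized near a single site.
We then use the KMS condition to move these commutators away from $e^{it\hH}$.
The site can be chosen in of order $N$ ways, and averaging over the choices produces the factor $1/N$.

\paragraph{An algebraic identity}
For a local operator $\hb$, define
\begin{equation}
\nabla_t(\hb)=\int_0^1d\lambda\,\tau_{-\lambda t}(\hb')\in\mathfrak A.
\end{equation}
This is norm continuous in $t$.
It equals $\hb'$ for $t=0$, and $\{\hb-\tau_{-t}(\hb)\}/(it)$ for $t\ne0$.
In either case
\begin{equation}
\nabla_t(\hu\hb)=\nabla_t(\hu)\,\hb+\tau_{-t}(\hu)\,\nabla_t(\hb).
\label{Leib}
\end{equation}

Fix $s$ with $|s|\le t_0$.
Since the model is not trivial and $|s|<t_*$, there is a local $\hb$ with $\nabla_s(\hb)\ne0$.
Let $\mathcal I$ be the linear span of the operators $\nabla_s(\hb_1)\hb_2$ with local $\hb_1,\hb_2$.
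By \eqref{Leib},
\begin{equation}
\tau_{-s}(\hu)\,\nabla_s(\hb)\,\hw=\nabla_s(\hu\hb)\,\hw-\nabla_s(\hu)\,\hb\hw\in\mathcal I
\end{equation}
for all local $\hu$ and $\hw$.
Local operators, as well as their images under $\tau_{-s}$, are dense in $\mathfrak A$.
So the closure of $\mathcal I$ contains the closed two-sided ideal generated by $\nabla_s(\hb)$.
By simplicity it contains $1$.
There are thus finitely many local operators $\hb_\alpha,\hu_\alpha$ such that
\begin{equation}
\Bigl\Vert\sum_\alpha\nabla_t(\hb_\alpha)\,\hu_\alpha-1\Bigr\Vert<\frac14
\label{one}
\end{equation}
for $t=s$, and hence for all $t$ in a neighborhood of $s$.
Finitely many such neighborhoods cover $[-t_0,t_0]$.
For each $t\in[-t_0,t_0]$ we can therefore choose a family $(\hb_\alpha,\hu_\alpha)_\alpha$ satisfying \eqref{one} from a fixed finite list, which does not depend on $L$.
All the estimates below are uniform over this list.

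\paragraph{Localized operators}
We return to the finite lattice, and define
\begin{equation}
\nm{\ha}_{(x)}=\nm{\ha}+\sup_{\hY}\frac{\nm{[\ha,\hY]}}{\nm{\hY}}\,e^{\dist(x,\,\supp\hY)},
\end{equation}
where $\hY$ runs over the operators with nonempty support.
This norm is submultiplicative and invariant under taking adjoints.
By \eqref{LR}, each fixed local $\hb$ satisfies $\nm{\hb(\theta)}_{(o)}\le Ke^{v|\theta|}$ for real $\theta$.
We also have
\begin{equation}
\nm{[\ha,\hb]}\le3\,\nm{\ha}_{(x)}\nm{\hb}_{(y)}\,e^{-|x-y|/2}
\label{comm}
\end{equation}
for arbitrary $\ha$ and $\hb$.
To see this, average $\hu\hb\hu^\dagger$ over all unitaries $\hu$ supported farther than $|x-y|/2$ from $y$.
The result is supported within $|x-y|/2$ of $y$, has norm at most $\nm{\hb}$, and differs from $\hb$ by at most $\nm{\hb}_{(y)}e^{-|x-y|/2}$.

To control imaginary times we use the usual Gaussian smoothing.
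Let $f(\theta)=(2\pi\ep^2)^{-1/2}e^{-\theta^2/(2\ep^2)}$.
For the family chosen for $t$, set
\begin{equation}
\ha^t_\alpha=\int d\theta\,f(\theta)\,\hb_\alpha(\theta),\qquad
\hw^t=\sum_\alpha\int d\theta\,f(\theta)\int_0^1d\lambda\,\hb'_\alpha(\theta-\lambda t)\,\hu_\alpha.
\end{equation}
Then $\sum_\alpha\{\ha^t_\alpha-\ha^t_\alpha(-t)\}\hu_\alpha=it\,\hw^t$.
From \eqref{conv} we have
$\nm{\hb'_\alpha(\theta-\lambda t)-\tau_{-\lambda t}(\hb'_\alpha)}\le|\theta|\,\nm{\hb''_\alpha}+Ke^{-L/4}$.
In view of \eqref{one} we can fix $\ep>0$, independent of $t$ and $L$, so that $\nm{\hw^t-1}\le1/2$ for large $L$.
We define $\hv^t_\alpha=\hu_\alpha(\hw^t)^{-1}$.
Noting that $[e^{it\hH},\ha]=e^{it\hH}\{\ha-\ha(-t)\}$, and translating by $x$, we obtain the exact identity
\begin{equation}
\sum_\alpha[e^{it\hH},\ha^t_{\alpha,x}]\,\hv^t_{\alpha,x}=it\,e^{it\hH}\qquad\text{for every }x\in\Lambda.
\label{key}
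\end{equation}

For complex $z$ one has $\ha^t_\alpha(z)=\int d\theta\,f(\theta-z)\,\hb_\alpha(\theta)$, since both sides are entire and agree for real $z$.
The function $|f(\theta-z)|e^{v|\theta|}$ is integrable in $\theta$.
Using also $[\hw^{-1},\hY]=-\hw^{-1}[\hw,\hY]\hw^{-1}$, we conclude that
\begin{equation}
\nm{\ha^t_{\alpha,x}(z)}_{(x)}\le K\quad(z=0,\ i\beta/2,\ i\beta),\qquad\nm{\hv^t_{\alpha,x}}_{(x)}\le K.
\label{loc}
\end{equation}

\paragraph{Integration by parts}
Consider the positive linear functional
\begin{equation}
\nu(\hY)=\Tr[\hr^{1/2}\hC\hr^{1/2}\,\hY].
\end{equation}
It satisfies $\nu(e^{it\hH})=\av{\hC e^{it\hH}}$ and $|\nu(\hY)|\le\av{\hC}\nm{\hY}$.
From $\hr^{1/2}\ha=\ha(i\beta/2)\hr^{1/2}$ and $\ha(i\beta)\hr^{1/2}=\hr^{1/2}\ha(i\beta/2)$, we get
\begin{equation}
\nu(\ha\hY)-\nu\bigl(\hY\ha(i\beta)\bigr)=\Tr\bigl[\hr^{1/2}\,[\hC,\ha(i\beta/2)]\,\hr^{1/2}\,\hY\bigr].
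\label{KMS}
\end{equation}
By the Schwarz inequality for the trace, the right-hand side is at most $\nm{[\hC,\ha(i\beta/2)]}\,\nm{\hY}$ in absolute value.
So $\nu$ almost satisfies the KMS condition when $\ha$ is far from $\Lambda_+$.

Let $\Lambda_-=\{x\in\Lambda\,|\,-3L/8\le x^{(1)}\le-L/8\}$.
Then $|\Lambda_-|\ge N/8$ for $L\ge8$, and $\dist(\Lambda_-,\Lambda_+)\ge L/8$.
Define
\begin{align}
\hJ_t&=\frac1{|\Lambda_-|}\sum_{x\in\Lambda_-}\sum_\alpha\bigl\{\ha^t_{\alpha,x}\hv^t_{\alpha,x}-\hv^t_{\alpha,x}\,\ha^t_{\alpha,x}(i\beta)\bigr\},\\
\mathcal D_t(\hY)&=\frac1{|\Lambda_-|}\sum_{x\in\Lambda_-}\sum_\alpha[\hY,\ha^t_{\alpha,x}]\,\hv^t_{\alpha,x}.
\end{align}
We apply \eqref{KMS} with $\ha=\ha^t_{\alpha,x}$ and with $\hY\hv^t_{\alpha,x}$ in place of $\hY$.
Summing over $\alpha$, averaging over $x$, and using \eqref{loc}, we obtain the integration by parts formula
\begin{equation}
\bigl|\nu(\hY\hJ_t)-\nu(\mathcal D_t(\hY))\bigr|\le Ke^{-L/8}\nm{\hC}\,\nm{\hY},
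\label{IBP}
\end{equation}
which is valid for every operator $\hY$.
By \eqref{loc} and \eqref{comm} we also have, for $s,t\in[-t_0,t_0]$,
\begin{equation}
\nm{\hJ_s}\le K,\qquad
\nm{[\hJ_s^\dagger,\ha^t_{\alpha,x}]}\le\frac K{|\Lambda_-|}\sum_{y\in\Lambda}e^{-|x-y|/2}\le\frac KN.
\label{Jc}
\end{equation}

\paragraph{Conclusion}
Let $\Theta=\av{\hC}/N+e^{-L/8}\nm{\hC}$, and write $O(\Theta)$ for a quantity bounded by $K\Theta$ in absolute value.
We use \eqref{IBP} three times.

First take $\hY=\hJ_t^\dagger$.
Since $\nm{\mathcal D_t(\hJ_t^\dagger)}\le K/N$ by \eqref{Jc}, we get
\begin{equation}
\nu(\hJ_t^\dagger\hJ_t)\le K\Theta.
\label{i1}
\end{equation}
Next replace $t$ by $-t$ and take $\hY=e^{-it\hH}$.
By \eqref{key}, $\mathcal D_{-t}(e^{-it\hH})=-it\,e^{-it\hH}$.
After complex conjugation we get
\begin{equation}
\nu(\hJ_{-t}^\dagger e^{it\hH})=it\,\nu(e^{it\hH})+O(\Theta).
\label{i2}
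\end{equation}
Finally take $\hY=\hJ_{-t}^\dagger e^{it\hH}$.
The product rule for commutators, \eqref{key}, and \eqref{Jc} give $\nm{\mathcal D_t(\hY)-it\,\hY}\le K/N$.
Therefore
\begin{equation}
\nu(\hJ_{-t}^\dagger e^{it\hH}\hJ_t)=it\,\nu(\hJ_{-t}^\dagger e^{it\hH})+O(\Theta)=-t^2\,\nu(e^{it\hH})+O(\Theta),
\end{equation}
where we used \eqref{i2}.
By the Schwarz inequality for $\nu$ and \eqref{i1}, the left-hand side is bounded in absolute value by $\{\nu(\hJ_{-t}^\dagger\hJ_{-t})\,\nu(\hJ_t^\dagger\hJ_t)\}^{1/2}\le K\Theta$.
Hence $Nt^2|\nu(e^{it\hH})|\le KN\Theta\le K\mu(\hC)$.
Adding the trivial bound $|\nu(e^{it\hH})|\le\av{\hC}$, we arrive at \eqref{L1}.~\qedm

\subsection{Proof of Lemma II}
Note that
$\av{\hC g(\hH-U)}=Z_N^{-1}\sum_je^{-\beta E_j}\langle j|\hC|j\rangle\,g(E_j-U)$
is the integral of $g$ against a positive measure.
Since $U$ is arbitrary, it suffices to treat the indicator function of $(-1,0]$.
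Let $t_0=\min\{1,t_*/2\}$.
The Fej\'er kernel
\begin{equation}
F(y)=\Bigl(\frac{\sin(t_0y/2)}{t_0y/2}\Bigr)^2=\frac1{t_0}\int_{-t_0}^{t_0}dt\,\Bigl(1-\frac{|t|}{t_0}\Bigr)e^{ity}
\end{equation}
is non-negative, and exceeds $1/2$ on $[-1,0]$.
The indicator function is thus bounded by $2F$, and Lemma~I gives
\begin{equation}
\av{\hC F(\hH-U)}\le\frac1{t_0}\int_{-t_0}^{t_0}dt\,\frac{K\mu(\hC)}{1+Nt^2}\le\frac{K\mu(\hC)}{\sqrt N}.
\end{equation}
This proves \eqref{L2}.~\qedm

\subsection{Proof of Lemma III}
We use \eqref{basic} and the following central limit theorem, which is proved in Appendix~\ref{a:clt}.
For each fixed $s\in\bbR$, as $n/N\to0$,
\begin{equation}
\av{e^{is\hG}}=e^{-s^2/2}+o(1),\qquad\av{\hX e^{is\hG}}=is\kappa\,e^{-s^2/2}+o(1).
\label{CLT}
\end{equation}
Write $\hX=\hX_+-\hX_-$, where $\hX_\pm\ge0$ are the positive and the negative parts.
They are supported in $\Lambda_+$, and $\mu(\hX_\pm)\le K$ by \eqref{X} and \eqref{basic}.
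Lemmas I and II therefore give, for $\hY\in\{1,\hX,\hX^2\}$ and each fixed $t_0<t_*$,
\begin{gather}
|\av{\hY e^{is\hG}}|\le\frac{K_{t_0}}{1+s^2}\quad\text{for }|s|\le\Sigma_Nt_0,\label{dom}\\
\Sigma_N\,|\av{\hY g(\hH-U)}|\le K\nm{g}_*.\label{star}
\end{gather}

\paragraph{Band-limited functions}
Let $g$ be an integrable function of the form $g(y)=\int_{-t_0}^{t_0}dt\,\tilde g(t)e^{ity}$, with $t_0<t_*$ and $\tilde g$ continuous.
Then $2\pi\tilde g(0)=\int g$, and
\begin{equation}
\Sigma_N\av{\hY g(\hH-U)}=\int_{|s|\le\Sigma_Nt_0}ds\,\tilde g(s/\Sigma_N)\,e^{-is\zeta}\,\av{\hY e^{is\hG}}.
\end{equation}
By \eqref{CLT}, \eqref{dom}, and dominated convergence, we obtain
\begin{equation}
\begin{split}
\Sigma_N\av{g(\hH-U)}&=p(\zeta)\textstyle\int g+o(1),\\
\Sigma_N\av{\hX g(\hH-U)}&=\kappa\,\zeta\,p(\zeta)\textstyle\int g+o(1).
\end{split}
\label{smooth}
\end{equation}
No condition on $\zeta$ is needed, since $|e^{-is\zeta}|=1$.

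\paragraph{The lower bound}
We use Selberg's minorant \cite{Vaaler}.
For any $\delta,t_0>0$ there is a continuous integrable real function $g$ such that $g$ is bounded above by the indicator function of $(-\delta,0)$, its Fourier transform vanishes outside $[-t_0,t_0]$, and $\int g=\delta-2\pi/t_0$.
If $\delta>\omega$, we choose $t_0$ by $2\pi/t_0=(\delta+\omega)/2$.
Then $t_0<t_*$ and $\int g=(\delta-\omega)/2$.
Since $g_\Delta\ge e^{-\beta\delta}g$, the first line of \eqref{smooth} gives \eqref{L3a}.

\paragraph{Aperiodic models}
Now $t_0$ is arbitrary.
Functions with smooth, compactly supported Fourier transforms are dense in the Schwartz space, and $\nm{\cdot}_*$ is a continuous norm on that space.
By \eqref{star}, the relations \eqref{smooth} therefore extend to every Schwartz function $g$.

It remains to treat the jumps of $g_\Delta$.
Passing to subsequences, we may assume that $\Delta$ converges in $[\delta,\infty]$.
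Let $\ep>0$.
Multiplying $e^{\beta y}$ by smooth cutoff functions, we find Schwartz functions $g_\pm$, independent of $N$ and vanishing for $y\ge1$, such that
\begin{equation}
0\le g_-(y)\le g_\Delta(y)\le g_+(y)\le e^{\beta y},\qquad\textstyle\int(g_+-g_-)\le\ep,
\end{equation}
for all but finitely many members of the sequence.
Applying \eqref{smooth} to $g_\pm$ and letting $\ep\downarrow0$, we get \eqref{L3b}.

Let $q=g_+-g_-$.
Note that $\nm{q}_*\le K$ independently of $\ep$.
Using $\langle j|\hX|j\rangle^2\le\langle j|\hX^2|j\rangle$ and the Schwarz inequality, we find
\begin{align}
\Sigma_N\bigl|\av{\hX\,(g_\Delta-g_-)(\hH-U)}\bigr|
&\le\bigl\{\Sigma_N\av{\hX^2q(\hH-U)}\bigr\}^{1/2}\bigl\{\Sigma_N\av{q(\hH-U)}\bigr\}^{1/2}\notag\\
&\le K\sqrt\ep+o(1),
\end{align}
where the first factor is bounded by \eqref{star} and the second by \eqref{smooth}.
Combining this with \eqref{smooth} for $g_-$, and letting $\ep\downarrow0$, we get \eqref{L3c}.~\qedm

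\section{Related issues}
\label{s:rel}

\subsection{Optimality}
The range $n=o(N)$ cannot be enlarged.
For independent spins $1/2$ in a field and a shell containing a single level, the two ensembles correspond to sampling with and without replacement.
It is well known that these remain distinguishable when $n/N$ stays positive \cite{DF,MAMW}.

In that example the error is only of order $n/N$, and corrections of order $1/N$ also appear for classical systems with smooth energy distributions \cite{CO}.
One might therefore hope to improve the exponent $1/2$ in Theorem~1.
This is impossible in general, and not even a slowly vanishing factor can be specified in \eqref{T2}.

Let $S=1$, and let $\hat p_x$ and $\hat q_x$ be the projections onto $\hat S^{\rm z}_x=1$ and $\hat S^{\rm z}_x=-1$.
Consider $\hh_x=\hat q_x+\theta\hat p_x$ with $0<\theta<1$.
The Assumption holds trivially, and the model is aperiodic exactly when $\theta$ is irrational.

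\stm{Proposition 2}
Fix $d$ and $\beta$, and let $\eta_N>0$ be any sequence that tends to zero.
There is an irrational $\theta$ with the following property.
For infinitely many $N$ there is $U$ with $|U-\bar E_N|\le1$ and
\begin{equation}
\bigl|\av{\hat p_o}^{\rm mc}_{U,\infty}-\av{\hat p_o}\bigr|\ge\eta_N\,N^{-1/2}.
\label{opt}
\end{equation}

\bigskip
The linear term in \eqref{T2} is $O(1/N)$ for such $U$.
So \eqref{opt}, with $\eta_N$ decaying slowly, is a lower bound on the remainder.

\stm{Proof}
A configuration with $\sum_x\hat q_x=k$ and $\sum_x\hat p_x=m$ has energy $k+\theta m$.
We begin with a rational value $\theta_0=a/b$, written in lowest terms.
The constants in this proof may depend on $\theta_0$.
Let $k_0$ and $m_0$ be the integers nearest to the canonical means of $k$ and $m$, and let $E_*=k_0+\theta_0m_0$ and $Q=Z_Ne^{\beta E_*}$.
Then $|E_*-\bar E_N|<1$.

The configurations with energy $E_*$ are those with $(k,m)=(k_0-ai,\,m_0+bi)$, $i\in\bbZ$.
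Let $M_i$ be their number for given $i$.
Stirling's formula for the trinomial distribution gives $M_i\ge Q/(KN)$ for $0\le i\le I:=\lceil\sqrt N\rceil$ and large $N$.
On the other hand, Lemma~II with $\hC=1$ shows that at most $KQ/\sqrt N$ configurations have energy not exceeding $E_*$.

Now fix a large $N$, and let $\theta=\theta_0+\ep$ with $0<\ep<1/(bN)$.
For $0\le i\le I$ set $U_i=E_*+\ep(m_0+bi)$.
A configuration has new energy at most $U_i$ exactly when either its old energy is below $E_*$, or its old energy is $E_*$ and $m\le m_0+bi$.
Let $\bar m$ be the canonical mean of $m$ at $\theta$.
If $\ep$ is small enough, depending on $N$, then $|\bar m-m_0|\le1$, and each $U_i$ is within $1$ of the new mean energy.
Let $F_i$ be the sum of $m-\bar m$ over the configurations with new energy at most $U_i$.
Then
\begin{equation}
F_I-F_0=\sum_{i=1}^IM_i\,(m_0+bi-\bar m)\ge\frac{Q}{KN}\sum_{i=1}^I(i-1)\ge\frac QK.
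\end{equation}
Hence $|F_i|\ge Q/K$ for $i=0$ or $i=I$.
For $U=U_i$, the left-hand side of \eqref{opt} equals $|F_i|/\{N D_N(U_i,\infty)\}$, which is at least $1/(K\sqrt N)$.
This exceeds $\eta_NN^{-1/2}$ when $N$ is large.

We have shown that, for each rational $\theta_0$ and each sufficiently large $N$, the bound \eqref{opt} holds for all $\theta$ in an open interval with left endpoint $\theta_0$.
For any $N_1$, the union of these intervals over all $\theta_0$ and $N\ge N_1$ is open and dense in $(0,1)$.
By the Baire category theorem, the intersection of these unions over $N_1$ contains an irrational number.~\qedm

\subsection{Slow decay of correlations and long-range order}

\paragraph{Power law decay}
Suppose that the exponential in \eqref{clus} is replaced by $(1+\dist(\supp\hX,\supp\hY))^{-a}$, a situation left open in \cite{BC}.
For $a>d$, the estimate in the proof of Theorem~1 gives $c_N\le K$ and $\chi_N(\hA)\le K(n+n^2\ell^{d-a})\nm{\hA}^2$.
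By Theorem~3, the error at the tuned energy is then $O(N^{-1/2})$ for any fixed observable.
For $a\ge2d$, case (a) of Theorem~1 holds without change.
For $d/3<a<d$ and fixed $\hA$, both $c_N$ and $\chi_N(\hA)$ are $O(L^{d-a})$, and the error is $O(L^{-(3a-d)/4})$.

\paragraph{The Ising model at all temperatures}
Theorem~3 is also useful when there is long-range order, because only the symmetric part of an observable matters.
As an example let $S=1/2$, $s_x=2\hat S^{\rm z}_x$, and $\hH=-\sum_es_e$, where $s_e=s_xs_y$ for a nearest neighbor bond $e=\{x,y\}$.

\stm{Proposition 3}
For this model, any $d$, any $\beta\in(0,\infty)$, and any fixed local $\hA$, the left-hand side of \eqref{T3} is $O(c_N^{3/4}N^{-1/2})$.

\stm{Proof}
Both ensembles are diagonal in the spin basis and invariant under the global spin flip.
By linearity we may assume that $\hA$ is a product of an even number of the $s_x$, and hence a product of bond variables $s_e$ in $B$.

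We use an argument of Lebowitz \cite{Lebowitz}.
Let $F$ and $Y$ be products of spins, and let a prime denote an independent copy of the system.
Ginibre's inequality \cite{Ginibre} states that any product of factors of the form $F-F'$ has non-negative expectation.
In particular $\av{F;Y}\ge0$.
Applied to $(s_e-s'_e)^2(F-F')(Y-Y')$, it gives
\begin{equation}
\av{s_e}\,\av{s_eF;Y}\le\av{F;Y}+\av{s_eF}\,\av{s_e;Y}\le\av{F;Y}+\av{s_e;Y}.
\end{equation}
Monotonicity in the couplings gives $\av{s_e}\ge\tanh\beta$.
Iterating the inequality in both arguments, we bound $\av{\hA;\hA_z}$ by an $\hA$-dependent constant times $\sum_{e,e'\subset B}\av{s_e;s_{e'+z}}$.
Since all truncated correlations are non-negative, $\sum_z\av{s_e;s_{e'+z}}\le c_N$.
Thus $\chi_N(\hA)=O(c_N)$, and the claim follows from \eqref{T3} and \eqref{Slow}.~\qedm

\bigskip
For $d=2$, the exact solution on the torus \cite{Kaufman,FF} shows that $c_N$ is bounded for $\beta\ne\beta_{\rm c}$, and is $O(\log N)$ at $\beta=\beta_{\rm c}$.
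The error is therefore $O(N^{-1/2})$ throughout the ordered phase, and $O(N^{-1/2}(\log N)^{3/4})$ at the critical point.

\section{Discussion}
For shells whose width is bounded below, and under the clustering assumption, the three questions in the Introduction now have sharp answers.
The block may contain $o(N)$ sites.
The error is $O(\sqrt{n/N})$, and the exponent cannot be improved for general shells.
Tuning of the energy is needed below the width $\omega$ and not above it.
For aperiodic models, \eqref{L3b} also gives the asymptotic number of eigenstates in a shell of any constant width:
\begin{equation}
D_N(U,\Delta)=Z_N\,e^{\beta U}\,\frac{1-e^{-\beta\Delta}}{\beta\,\Sigma_N}\,\{p(\zeta)+o(1)\}.
\end{equation}

Our results have some limitations.
The constants come from a compactness argument and are not explicit.
We rely on translation invariance and finite range, and do not treat widths that shrink with $N$, for which we refer to \cite{KS1,KS2}.
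Proposition~2 concerns untuned shells, and we do not know whether \eqref{T2b} can be improved by a power of $N$ at the tuned energy itself.
Progress on the last two points would probably require a version of Lemma~I for times that grow with $N$.

\appendix
\section{Proof of standard estimates}

\subsection{Convergence of the time evolution}
\label{a:conv}
Let $\hH'$ be the Hamiltonian with open boundary conditions on a much larger box.
Duhamel's formula gives
\begin{equation}
\nm{e^{it\hH'}\hb\,e^{-it\hH'}-\hb(t)}\le\Bigl|\int_0^tds\,\nm{[\hH'-\hH,\hb(s)]}\Bigr|.
\end{equation}
Only $O(L^{d-1})$ terms of $\hH'-\hH$ act on $\Lambda$, and they act within distance $2R$ of its boundary.
We expand each of them in products of operators inside and outside $\Lambda$, and apply \eqref{LR}.
The right-hand side is then at most $K_{\hb}L^{d-1}e^{v|t|-L/2}$.
Letting the large box tend to $\bbZ^d$, we get \eqref{conv}.

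\subsection{The central limit theorem}
\label{a:clt}
Central limit theorems for clustering quantum states are well known \cite{GV,BE}.
We need the version \eqref{CLT} with a growing block, and prove it by the method of cumulants.
Here $K_k$ denotes constants that may depend on $k$, and $\nm{\hA}=1$.

\paragraph{Cumulants}
Define
\begin{equation}
\av{\hY_0;\cdots;\hY_k}=\partial_{\lambda_0}\cdots\partial_{\lambda_k}\log\av{e^{\lambda_0\hY_0}\cdots e^{\lambda_k\hY_k}}\big|_{\lambda_0=\cdots=\lambda_k=0}.
\end{equation}
This is multilinear, and for $k\ge1$ it is unchanged when constants are added to the $\hY_i$.
It is a fixed linear combination, over the partitions of $\{0,\ldots,k\}$, of products of ordered moments.

Suppose that the operators fall into two nonempty groups, supported in disjoint sets $V_1$ and $V_2$.
In the product of the reduced states on $V_1$ and $V_2$, the logarithm splits into a sum and the cumulant vanishes.
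We compare each ordered moment with its value in that product state, applying \eqref{clus} to real and imaginary parts.
This gives
\begin{equation}
|\av{\hY_0;\cdots;\hY_k}|\le K_k|V_1||V_2|\,e^{-\dist(V_1,V_2)/\xi}\prod_i\nm{\hY_i}.
\label{split}
\end{equation}

Take sites $x_1,\ldots,x_k$, and let $q=\max_i\dist(x_i,B)$.
When the numbers $0,\dist(x_1,B),\ldots,\dist(x_k,B)$ are arranged in increasing order, some gap is at least $q/k$.
The operators $\hA,\hh_{x_1},\ldots,\hh_{x_k}$ thus fall into two groups at distance at least $q/k-2R$.
By \eqref{split}, or trivially if $q/k\le2R$, we have
$|\av{\hA;\hh_{x_1};\cdots;\hh_{x_k}}|\le K_k\,n\,e^{-q/(k\xi)}$.
For given $q>\ell$ there are at most $(3q)^{dk}$ choices of the sites, and $n\le q^d$.
Hence
\begin{equation}
\sum_{x_1,\ldots,x_k:\,q>\ell}|\av{\hA;\hh_{x_1};\cdots;\hh_{x_k}}|\le K_k.
\label{far}
\end{equation}

The same bound for $\hh_y$ in place of $\hA$, with $\ell=2R+1$, shows that the unrestricted sum $\sum_{x_1,\ldots,x_k}|\av{\hh_y;\hh_{x_1};\cdots;\hh_{x_k}}|$ is at most $K_k$.
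For any $V\subset\Lambda$, the $k$-th cumulant of $\hH_V=\sum_{x\in V}(\hh_x-\av{\hh_x})$ is therefore bounded by $K_k|V|$.
Since the first cumulant vanishes, $\av{\hH_V^{2k}}\le K_k|V|^k$.

Now let $V=\{x\,|\,\dist(x,B)\le\ell\}$, so that $|V|\le3^dn$.
By the Schwarz inequality, both $|\av{\hH_V^k}|$ and $|\av{\hA\hH_V^k}|$ are at most $K_kn^{k/2}$.
So is the cumulant $\av{\hA;\hH_V;\cdots;\hH_V}$ with $k$ copies of $\hH_V$.
Adding the terms in \eqref{far}, we get
\begin{equation}
|\av{\hA;\underbrace{\hH;\cdots;\hH}_{k}}|\le K_k\,n^{k/2}.
\label{AH}
\end{equation}

\paragraph{Moments}
Let $n/N\to0$, and recall \eqref{basic}.
The first two cumulants of $\hG$ are $0$ and $1$, and the $k$-th is $O(N^{1-k/2})$.
Thus $\av{\hG^k}$ tends to the standard Gaussian moment $m_k$.

Let $\kappa_k=\av{\hX;\hG;\cdots;\hG}$ with $k$ copies of $\hG$, so that $\kappa_0=0$ and $\kappa_1=\kappa$.
Translation invariance and \eqref{AH} give $|\kappa_k|\le K_k(n/N)^{(k-1)/2}$, which tends to zero for $k\ge2$.
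Comparing the coefficients in $\av{\hX e^{\lambda\hG}}=\av{e^{\lambda\hG}}\sum_k\kappa_k\lambda^k/k!$, we find for $k\ge1$ that
\begin{equation}
\av{\hX\hG^k}=k\,\kappa\,m_{k-1}+o(1).
\end{equation}
Finally, for $\hY=1$ or $\hX$, Taylor's formula and the Schwarz inequality give
\begin{equation}
\Bigl|\av{\hY e^{is\hG}}-\sum_{k<M}\frac{(is)^k}{k!}\av{\hY\hG^k}\Bigr|\le\av{\hY^2}^{1/2}\,\frac{|s|^M}{M!}\,\av{\hG^{2M}}^{1/2}.
\end{equation}
The upper limit of the right-hand side is at most $K|s|^M\sqrt{m_{2M}}/M!$, which vanishes as $M\uparrow\infty$.
Since $\sum_{k\ge0}(is)^km_k/k!=e^{-s^2/2}$ and $\sum_{k\ge1}(is)^kk\,m_{k-1}/k!=is\,e^{-s^2/2}$, we obtain \eqref{CLT}.~\qedm

\end{document}
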